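# Sparse support recovery with arbitrary losses: exact stability criteria, sharp thresholds, and the 2k law for ℓ∞

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degraux, Peyré, Fadili and Jacques proved a small-noise support stability theorem for ℓ₁ minimization with an ℓ₁, ℓ₂ or ℓ∞ fidelity constraint, under a restricted injectivity condition. We extend it to every coercive gauge, remove that condition, and give necessary and sufficient stability criteria. We then make the theory quantitative for Gaussian designs. For 1 ≤ α < ∞, sign recovery with the ℓ_α loss has a sharp threshold at m = 2κk log(n−k), with κ explicit, even at constant signal-to-noise ratio. For ℓ∞ we determine the size of the recovered support. It is asymptotic to 2k when m is proportional to n and log²n ≪ k ≪ n.

## 1. Setting and previous results

Let y = Φx₀ + w, with Φ ∈ ℝ^{m×n} and x₀ ≠ 0. Write I = supp x₀, k = |I|, s = sign x_{0,I} and x_min = min_{i∈I}|x_{0,i}|. The matrix Φ_K consists of the columns indexed by K.

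A *gauge* is a finite, convex, positively homogeneous function N on ℝ^m that is positive away from 0. Put B = {N ≤ 1} and N°(p) = max_{r∈B}⟨p,r⟩. The set of maximizers is ∂N°(p). We study

$$\min_x\ \|x\|_1\quad\text{subject to}\quad N(y-\Phi x)\le\tau. \tag{P}$$

Let D = {p : Φ\*p ∈ ∂‖x₀‖₁}. We call x₀ *identifiable* if D ≠ ∅, that is, if x₀ solves noiseless basis pursuit. The *extended support* of p ∈ D is J_p = {j : |(Φ\*p)_j| = 1} ⊇ I.

**Deterministic results.** Theorem 1 of [1] treats N = ‖·‖_α for α ∈ {1,2,∞}. It takes a minimizer p of N° on D that satisfies a restricted injectivity condition. For ‖w‖_α < c₁τ and τ ≤ c₂x_min, it exhibits one solution with support J_p. The authors leave open other exponents, general gauges, larger noise, and the effect of the noise model.

For the quadratic loss, the theory goes back to Fuchs [2] and Duval and Peyré [3]. Fadili, Malick and Peyré [4] bound the support without non-degeneracy assumptions, for smooth fidelity terms.

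**Gaussian designs.** For the quadratic loss, Wainwright [5] proved the sharp threshold 2k log(n−k); see also [6]. For other losses there are sparsistency conditions under smoothness [7] or in fixed dimension [8], and results on the estimation error [9,10]. I know of no earlier sharp support threshold for (P) with α ≠ 2.

The experiments in [1] suggest three further facts:

- ℓ₂ is the most stable loss.
- ℓ₁ is somewhat worse than ℓ₂.
- ℓ∞ is never stable, and produces roughly k false positives.

Theorems 2 and 3 prove precise versions of these observations.

## 2. New results

### Every gauge and every matrix

Put f(v) = ⟨s,v_I⟩ − ‖v_{I^c}‖₁. For N(u) < 1 consider the dual pair

$$\max\{f(v):u+\Phi v\in B\}=\min\{N^\circ(p)-\langle u,p\rangle:p\in D\}. \tag{1}$$

Let 𝒱(u) and 𝒫(u) be the two solution sets. Thus 𝒫(0) is the set of minimal certificates of [1]. Define

$$K(u)=I\cup\bigcup_{v\in\mathcal V(u)}\operatorname{supp}v .$$

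**Theorem 1.** Let N be any gauge and let x₀ be identifiable. There are c₂ = c₂(Φ,N) > 0 and c₁ = c₁(Φ,N,sign x₀) ∈ (0,1) such that the following hold for 0 < τ ≤ c₂x_min and u = w/τ.

**(a)** If N(u) < 1, the solutions of (P) are exactly the vectors x = x₀ − τv with v ∈ 𝒱(u) and s_i x_i ≥ 0 on I. All are supported in K(u). One has support exactly K(u) and signs s on I.

**(b)** If N(u) < c₁, then K(u) ⊆ J_p for some p ∈ 𝒫(0). Conversely, for every p ∈ 𝒫(0) there are arbitrarily small u with K(u) = J_p.

**(c)** Suppose B is strictly convex or a polytope; this covers ℓ_α for all 1 ≤ α ≤ ∞. Then K(0) ⊆ K(u) for N(u) < c₁. Hence K is constant near 0 if and only if J_p = K(0) for all p ∈ 𝒫(0). For a polytope and N(u) < c₁,

$$K(u)=\bigcap\{J_p:\ p\text{ maximizes }\langle u,\cdot\rangle\text{ on }\mathcal P(0)\}. \tag{2}$$

**(d)** Let N be any gauge, and let Φ lie outside a Lebesgue-null set depending only on N. Then 𝒫(0) = {p} and 𝒱(0) = {v₀}. For N(u) < c₁, *every* solution has support exactly J_p, with the signs of Φ\*p. Moreover x = x₀ − τ(v₀ + o(1)) as u → 0.

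Call x₀ *support-stable* if it is identifiable and K(u) = I near 0. By (b), an identifiable x₀ is support-stable if and only if J_p = I for all p ∈ 𝒫(0).

For a polytope with 𝒫(0) = {p}, the proof gives u + Φv ∈ ∂N°(p) for small u. Under restricted injectivity, the linear equations in this inclusion give the closed form of [1].

The criterion in (c) cannot be dropped. Take α = 2, x₀ = e₁, and Φ ∈ ℝ^{2×2} with columns e₁ and e₁ + e₂. Then p = e₁, J_p = {1,2}, and Φ is injective. Yet for w = 0 and small τ the only solution is (1−τ)e₁. So the statement in [1] needs a non-degeneracy assumption, which its proof uses implicitly.

### Sharp thresholds

In Theorems 2 and 3, Φ has independent N(0,1) entries and x₀ is deterministic. Let Z be standard normal and Q(t) = ℙ(Z > t). "W.h.p." means with probability tending to 1.

**Theorem 2.**

**(a)** For every gauge and all k ≤ m,

$$\mathbb P(x_0\text{ is support-stable})\le \mathbb E\big(1-2Q(\chi_{m-k+1}/\sqrt k)\big)^{n-k},$$

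with equality for ℓ₂.

**(b)** Fix 1 ≤ α < ∞, θ > 0, ε > 0, and a random variable W independent of Z with 𝔼|W|^{max(α,2α−2)} < ∞. Put

$$R=W+\theta Z,\qquad \psi(r)=\operatorname{sign}(r)|r|^{\alpha-1},\qquad \kappa=\frac{\mathbb E\psi(R)^2}{(\mathbb E Z\psi(R))^2}.$$

Let N = ‖·‖_α and τ^α = m𝔼|R|^α. Let the w_i be independent copies of W, independent of Φ. Let m → ∞ and n−k → ∞. There is C = C(α,θ,W) such that:

- **(i)** If m ≥ (1+ε)2κk log(n−k) and x_min ≥ (1+ε)θ/√k + C√((log k)/m), then w.h.p. (P) has a unique solution, and its sign vector is sign x₀.
- **(ii)** If m ≤ (1−ε)2κk log(n−k), or if ‖x₀‖₁ ≤ (1−ε)θ√k, then w.h.p. no solution has sign vector sign x₀.

For W = 0, the proof shows that support stability has the sharp threshold m = 2κ_α k log(n−k), where

$$\kappa_\alpha=\frac{\sqrt\pi\,\Gamma(\alpha-\frac12)}{2\,\Gamma(\frac{\alpha+1}2)^2}.$$

In particular, **the threshold for the ℓ₁ loss is πk log(n−k)**.

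With noise, α = 1 gives κ = (π/2)(𝔼e^{−W²/2θ²})^{−2}. If ℙ(W ≠ 0) ≤ η, this is at most π/(2(1−η)²), however large the outliers are. For α = 2 one gets κ = 1 + 𝔼W²/θ², as in [5].

For W ≠ 0, varying θ gives every limiting ratio ‖w‖_α/τ in (0,1). For k ≤ n/2, part (i) allows entries of order k^{−1/2}. The noise can therefore be a constant fraction of ‖Φx₀‖_α.

### The ℓ∞ loss

For t ≥ 0, let E_t have the law of Z−t given Z > t. Put μ(t) = 𝔼E_t, ν(t) = 𝔼E_t², and

$$\Delta(\lambda)=k(1+\lambda^2)+2(n-k)Q(\lambda)\nu(\lambda),\qquad \delta=\min_{\lambda\ge0}\Delta(\lambda).$$

Here δ is the usual sample size bound for noiseless basis pursuit [11]. For k < z < n define t(z), λ(z) and F(z) by

$$2mQ(t(z))=\min(z,m),\qquad k+2(n-k)Q(\lambda(z))=z,\qquad F(z)=\frac{\nu(t(z))\,\Delta(\lambda(z))}{z}.$$

**Theorem 3.** Let N = ‖·‖_∞ and fix ε > 0. Suppose n → ∞, k/log²n → ∞ and (1+ε)δ ≤ m ≤ (1−ε)n. Then F(z) = 1 has a unique root j\* in (k,δ), and j\* ≥ (1+c)k for some c = c(ε) > 0. W.h.p. x₀ is identifiable, and the support J = J_p of Theorem 1(d) satisfies

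$$|J|/j^*\to1\quad\text{in probability}.$$

If also ω := m/(k log(n/k)) → ∞, then

$$j^*\sim \frac{2k\log(n/k)}{\log\omega}.$$

In particular, **|J|/k → 2 when m ≍ n and k = o(n)**.

### Standard tools

Besides convex duality, Chernoff bounds and the usual bounds on extreme singular values of Gaussian matrices, we use the following.

- *Hoffman's bound* [12]. For a fixed matrix A, the distance from v to a nonempty set {v′ : Av′ ≤ b} is at most C_A‖(Av−b)₊‖.
- *Goldman–Tucker* [13]. A solvable linear program has a strictly complementary optimal pair.
- *Symmetrization and contraction* for suprema of empirical processes [14].
- *Concentration* [15]. Take a Gaussian law with identity covariance, possibly conditioned on a convex set. A 1-Lipschitz function has variance at most 1, and deviates from its mean by more than a with probability at most 2e^{−a²/2}.
- *Identifiability* [11, Corollary 3.3 and Proposition 3.6]. If m ≥ (1+ε)δ and δ → ∞, then x₀ is identifiable w.h.p.

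Unmarked norms are Euclidean or operator norms.

## 3. Proof of Theorem 1

We begin with a uniqueness lemma that is also used in Section 4.

**Lemma 1.** Fix N(u) < 1, 1 ≤ l ≤ m and σ ∈ ℝ^l∖{0}. For almost every G ∈ ℝ^{m×l}, both problems in

$$\operatorname{val}(G):=\max\{\langle\sigma,d\rangle:u+Gd\in B\}=\min\{N^\circ(p)-\langle u,p\rangle:G^*p=\sigma\} \tag{3}$$

have unique solutions.

*Proof.* Take G injective. The primal feasible set is a convex body with 0 in its interior. So duality holds, and maximizers are nonzero. The support function of this body is differentiable almost everywhere, so the maximizer is unique for almost every direction σ. Lebesgue measure is invariant under G ↦ GO for orthogonal O. Fubini's theorem therefore gives primal uniqueness for our fixed σ and almost every G.

Let (d,p) and (d′,p′) be optimal for G and G′. Since ⟨p,G′d′⟩ ≤ N°(p) − ⟨u,p⟩,

$$\operatorname{val}(G')=\langle p,Gd'\rangle\le \operatorname{val}(G)-\langle p,(G'-G)d'\rangle .$$

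Optimal pairs are locally bounded; for p, use (1−N(u))N°(p) ≤ val(G). So val is locally Lipschitz, hence differentiable almost everywhere.

Suppose val is differentiable at G and d is unique. Then d′ → d as G′ → G, and the inequality forces ∇val(G) = −pd\* for every optimal p. As d ≠ 0, p is unique. ∎

**Optimality conditions.** Equality and dual attainment in (1) follow from Fenchel duality, because u ∈ int B. For feasible v and p,

$$f(v)\le\langle p,\Phi v\rangle\le N^\circ(p)-\langle u,p\rangle.$$

So for p ∈ D, the pair (v,p) is optimal exactly when

$$f(v)=\langle\Phi^*p,v\rangle,\qquad u+\Phi v\in\partial N^\circ(p). \tag{4}$$

The first condition says that v vanishes off J_p and that v_j(Φ\*p)_j ≤ 0 on J_p∖I. In particular, K(u) ⊆ J_p for all p ∈ 𝒫(u).

**Part (a).** For z in the range of Φ, put f̄(z) = max{f(v) : Φv = z}. This linear program is bounded because D ≠ ∅. So f̄ is finite and concave, hence continuous. Maximizing it over the compact set (B−u) ∩ range Φ shows that 𝒱(u) ≠ ∅.

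Take v ∈ 𝒱(u) with minimal support. The corresponding columns of Φ are independent. Otherwise we could move v along a kernel vector supported in supp v. Along this line f is affine, hence constant by optimality, until a coordinate vanishes. That would contradict minimality.

Since Φv ∈ B−B, it follows that ‖v‖_∞ ≤ C₀ for some C₀ = C₀(Φ,N) > 0. Set c₂ = 1/(2C₀).

A vector x = x₀ − τv′ is feasible for (P) if and only if u + Φv′ ∈ B. Also

$$\|x\|_1\ge\|x_0\|_1-\tau f(v'),$$

with equality if and only if s_i x_i ≥ 0 on I. The bounded v above satisfies these sign conditions strictly. This proves the description of the solution set.

By (4), elements of 𝒱(u) never have opposite signs at a coordinate outside I. So an average of finitely many of them is nonzero on all of K(u)∖I. Mixing this average into v with a small weight gives a solution with support K(u) and signs s on I.

**Part (b).** Let u_l → 0 and p_l ∈ 𝒫(u_l). Since N°(p) − ⟨u,p⟩ ≥ (1−N(u))N°(p), the p_l are bounded. Every limit point p lies in 𝒫(0). Along the corresponding subsequence, eventually K(u_l) ⊆ J_{p_l} ⊆ J_p. The first claim follows by contradiction.

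Conversely, take p ∈ 𝒫(0) and v ∈ 𝒱(0). Let η equal Φ\*p on J_p and 0 elsewhere. For small a > 0, the pair (v − aη, p) satisfies (4) with u = aΦη. The vector v − aη is nonzero on all of J_p∖I, so K(u) = J_p.

**Part (c).** Suppose B is strictly convex. Then ∂N°(p) is a single point for p ≠ 0. So r(u) = u + Φv does not depend on v ∈ 𝒱(u), and the compactness argument in (b) gives r(u) → r(0). Now

$$\mathcal V(u)=\{v:\Phi v=r(u)-u,\ f(v)\ge\bar f(r(u)-u)\}$$

is a polyhedron with a fixed constraint matrix and a right-hand side continuous at u = 0. By Hoffman's bound, dist(v,𝒱(u)) → 0 for each v ∈ 𝒱(0). Hence K(0) ⊆ K(u) for small u.

Suppose B is a polytope. Hoffman's bound gives N°(p) ≥ min_D N° + c·dist(p,𝒫(0)) on D. So for ‖u‖ < c, the set 𝒫(u) consists of the maximizers of ⟨u,·⟩ on 𝒫(0).

Write (1) as a linear program by splitting v_j = v_j⁺ − v_j⁻ for j ∉ I. The corresponding dual slacks are 1 ± (Φ\*p)_j. A strictly complementary pair therefore has v_j ≠ 0 for all j ∈ J_p∖I. Thus K(u) = ⋂_{p∈𝒫(u)} J_p. This proves (2), and (2) implies K(0) ⊆ K(u).

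In both cases, the criterion for K to be constant now follows from (b).

**Part (d).** Outside a null set, the following hold for every nonempty K and every σ ∈ {±1}^K.

- If |K| > m, then σ is not in the range of Φ_K\*.
- If |K| ≤ m, Lemma 1 applies to (Φ_K,σ) with u = 0, and its dual solution p_{K,σ} satisfies |⟨Φ_j,p_{K,σ}⟩| ≠ 1 for all j ∉ K.

The last assertion follows from Fubini's theorem, since p_{K,σ} depends only on Φ_K.

Take K = K(0). By (4), σ = Φ_K\*p is a sign vector that does not depend on p ∈ 𝒫(0). Also by (4), every (v,p) ∈ 𝒱(0)×𝒫(0) gives an optimal pair (v_K,p) for (3). Hence 𝒱(0) = {v₀}, 𝒫(0) = {p} with p = p_{K,σ}, and J_p = K.

The conditions (4) are closed. So every bounded sequence v_l ∈ 𝒱(u_l) with u_l → 0 converges to v₀. The sets 𝒱(u) are convex and contain uniformly bounded points, so they shrink to {v₀}.

For small u, every v ∈ 𝒱(u) therefore has ‖v‖_∞ < 2C₀ and the signs of v₀ on J_p∖I. It vanishes off J_p by (b). Part (a) finishes the proof. ∎

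## 4. Proof of Theorem 2

### 4.1 Reduction to the restricted problem

We follow the primal–dual witness method of [2,5]. Assume N(w) < τ and put G = Φ_I. A vector x solves (P) if and only if some p satisfies

$$\Phi^*p\in\partial\|x\|_1,\qquad y-\Phi x\in\tau\,\partial N^\circ(p).$$

The same p then works for all solutions.

If k > m, then almost surely G\*p = s has no solution, so sign recovery fails. Assume k ≤ m. Let (d̂/τ, p̂) be the almost surely unique optimal pair of (3), with σ = s and u = w/τ. Let x̂ equal x_{0,I} − d̂ on I and 0 elsewhere. The optimality conditions give two implications.

- If a solution has sign vector sign x₀, then it equals x̂, and ‖Φ_{I^c}\*p̂‖_∞ ≤ 1.
- If ‖Φ_{I^c}\*p̂‖_∞ < 1 and sign x̂ = sign x₀, then x̂ is the unique solution.

Let ℰ = {‖Φ_{I^c}\*p̂‖_∞ < 1}. Since p̂ is independent of Φ_{I^c}, the case of equality has probability zero, and

$$\mathbb P(\mathcal E)=\mathbb E\big(1-2Q(1/\|\hat p\|)\big)^{n-k}. \tag{5}$$

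**Proof of (a).** Take w = 0. On ℰ we have 𝒫(0) = {p̂} and J_{p̂} = I, so x₀ is support-stable. Conversely, support stability implies ℰ almost surely, by Theorem 1(a) and the first implication.

Since G\*p̂ = s, we have ‖p̂‖² ≥ s\*(G\*G)^{−1}s, with equality for ℓ₂. The right-hand side has the law of k/χ²_{m−k+1}. Now apply (5). ∎

From here on we work in the setting of (b). Constants depend only on (α,θ,W).

Let O map ℝ^{k−1} isometrically onto s^⊥, and write d = ϑs/√k + Ob. Then Gd = ϑg + G′b, where g = Gs/√k and G′ = GO are independent and standard Gaussian. The restricted problem becomes

$$\max\ \vartheta\quad\text{subject to}\quad\|w+\vartheta g+G'b\|_\alpha\le\tau .$$

Denote its solution by (ϑ̂,b̂), and put r̂ = w + Gd̂.

Monotonicity of ψ gives a := 𝔼Zψ(R) > 0. For the same reason, ϑ ↦ 𝔼|W+ϑZ|^α is strictly increasing on [0,∞). By the law of large numbers, w.h.p.

$$\Gamma_0:=\tau^\alpha-\|w\|_\alpha^\alpha\ge c\tau^\alpha .$$

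Also, the positive root ϑ₀ of ‖w+ϑg‖_α = τ tends to θ in probability. Clearly ϑ̂ ≥ ϑ₀.

### 4.2 Localization

**Lemma 2.** Let k ≤ k′, k′ → ∞ and k′/m → 0. There is a constant L such that ‖b̂‖ ≤ L√(k′/m) w.h.p. Moreover ϑ̂ → θ in probability.

*Proof.* For k = 1 there is no variable b and ϑ̂ = ϑ₀, so assume k ≥ 2. Put r = w + ϑ₀g, which is independent of G′. By the law of large numbers and monotonicity of ψ, w.h.p.

$$\langle g,\psi(r)\rangle\ge\tfrac34am,\qquad\|g\|_1\le m,\qquad\|\psi(r)\|^2\le Cm.$$

By independence, also ‖G′\*ψ(r)‖ ≤ C√(mk′) w.h.p.

Define nonnegative 1-Lipschitz functions, vanishing at 0, by

$$\varphi_i(x)=(-x\operatorname{sign}r_i-|r_i|)_+\quad(\alpha=1),\qquad \varphi_i(x)=\tfrac12\min(x^2,1)\,\mathbf 1_{\{1\le|r_i|\le2\}}\quad(\alpha>1).$$

For a constant 0 < c₀ ≤ a/2 and all x,

$$\alpha^{-1}\big(|r_i+x|^\alpha-|r_i|^\alpha\big)\ge\psi(r_i)x+c_0\varphi_i(x).$$

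For α = 1 this is a direct computation. For α > 1 it follows from convexity and the lower bound on the second derivative of |·|^α on [1/2,5/2].

Let (ϑ,b) be feasible with ϑ ≥ ϑ₀. Sum the inequality with x = (ϑ−ϑ₀)g_i + (G′b)_i, and use the Lipschitz property of φ_i. This gives

$$0\ge\tfrac a4m(\vartheta-\vartheta_0)-C\sqrt{mk'}\,\|b\|+c_0\sum_i\varphi_i((G'b)_i). \tag{6}$$

Put ρ = L√(k′/m), with L ≥ 1 fixed. We claim that w.h.p.

$$\sum_i\mathbb E_Z\varphi_i(\rho Z)\ge cm\rho^2, \tag{7}$$

with c independent of L.

For α > 1, this holds because a positive fraction of the |r_i| lie in [1,2].

For α = 1, each index with |r_i| ≤ ρ contributes at least ρ𝔼(Z−1)₊. So it suffices to find cmρ such indices. Choose M with ℙ(|W| ≤ M) ≥ 1/2. Uniformly in ϑ ∈ [θ/2,2θ], the event {|W| ≤ M, |W+ϑZ| ≤ ρ/2} has probability at least cρ. It forces |Z| ≤ M′ := 2(M+1)/θ.

Apply Chernoff's bound to the number of such indices at each point of a ϑ-grid of mesh ρ/(2M′). The grid has O(√m) points and mρ ≥ √m, so a union bound applies. The grid point nearest to ϑ₀ supplies the required indices. This proves (7).

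Condition on (w,g). By symmetrization and contraction,

$$\mathbb E\sup_{\|b\|=\rho}\sum_i\big[\mathbb E_Z\varphi_i(\rho Z)-\varphi_i((G'b)_i)\big]\le2\rho\sqrt{mk}.$$

The supremum is a ρ√m-Lipschitz function of G′, so it is at most 3ρ√(mk′) w.h.p. On ‖b‖ = ρ, the right side of (6) is then at least

$$\rho\sqrt{mk'}\,(c_0cL-3c_0-C).$$

This is positive for large L. So no feasible point has ϑ ≥ ϑ₀ and ‖b‖ = ρ.

The segment from (ϑ₀,0) to (ϑ̂,b̂) is feasible, so ‖b̂‖ < ρ. Then (6) gives 0 ≤ ϑ̂ − ϑ₀ ≤ Ck′/m. ∎

### 4.3 The norm of the certificate

**Lemma 3.** If m/k → ∞, then (m/k)‖p̂‖² → κ in probability.

*Proof.* The vector p̂ is a positive multiple of a vector ψ̂ with ψ̂_i = ψ(r̂_i). The one exception is that ψ̂_i ∈ [−1,1] when α = 1 and r̂_i = 0. Since ⟨g,p̂⟩ = √k,

$$\|\hat p\|^2=k\,\|\hat\psi\|^2/\langle g,\hat\psi\rangle^2 .$$

Put R_i = w_i + θg_i. By the law of large numbers, it suffices to show that m^{−1}Σ(ψ̂_i − ψ(R_i))² → 0 in probability.

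Lemma 2 with k′ = √(km), together with ‖G‖ = O(√m), gives m^{−1}Σ(r̂_i − R_i)² → 0 in probability. The function ψ is continuous away from 0, and R has no atom. So for each η > 0, the fraction of indices with |ψ̂_i − ψ(R_i)| > η tends to 0 in probability.

It remains to prove uniform integrability. That is, m^{−1}Σψ̂_i²·1{|ψ̂_i| > T} must be small in probability when T is large, uniformly for large m. For α < 2 this follows from Σ|r̂_i|^α ≤ Cm and 2α−2 < α.

For α ≥ 2 we leave one row out. Let d^{(i)} solve the restricted problem with row i deleted and the same τ. Put ℓ_i = |w_i + (Gd^{(i)})_i|^α.

By convexity of ‖·‖_α^α, the vector Γ₀d^{(i)}/(Γ₀+ℓ_i) is feasible for the problem with all rows. Hence

$$\langle s,d^{(i)}\rangle\le(1+\ell_i/\Gamma_0)\langle s,\hat d\rangle .$$

In the other direction, put γ = |r̂_i|^α/(2ατ^α). By concavity of x^{1/α}, deleting entry i from r̂ leaves a vector of ℓ_α norm at most τ(1−2γ). The residual of (1+γ)d̂ is (1+γ)r̂ − γw. With entry i deleted, its norm is at most

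$$(1+\gamma)(1-2\gamma)\tau+\gamma\tau\le\tau.$$

Hence (1+γ)⟨s,d̂⟩ ≤ ⟨s,d^{(i)}⟩. Comparing the two bounds gives γ ≤ ℓ_i/Γ₀, so

$$|\hat r_i|\le C\,|w_i+(Gd^{(i)})_i|.$$

W.h.p. all the row-deleted matrices G_{−i} have least singular value at least √m/2. Also ‖G_{−i}d^{(i)}‖ ≤ 2τm^{1/2−1/α} ≤ C√m. So w.h.p. ‖d^{(i)}‖ ≤ C for all i.

Now d^{(i)} is independent of row i. Thus w.h.p. |r̂_i| ≤ C(|w_i| + |Z_i|) for all i, where each Z_i = (Gd^{(i)})_i/‖d^{(i)}‖ is standard normal. Since 𝔼|W|^{2α−2} < ∞, Markov's inequality gives the required uniform integrability. ∎

### 4.4 Proof of Theorem 2(b)

It suffices to argue along subsequences.

**Part (i).** Here m/k → ∞. By Lemma 3, w.h.p. ‖p̂‖^{−2} ≥ (2+ε)log(n−k). So ℙ(ℰ) → 1 by (5). It remains to show that ‖d̂‖_∞ < x_min.

If k is constant, use Lemma 2 with k′ = √m. It gives ‖d̂‖_∞ → θ/√k in probability.

If k → ∞, use k′ = k. By uniqueness and rotation invariance of G′, the law of Ob̂ is rotation invariant in s^⊥. The spherical cap bound and a union bound give, w.h.p.,

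$$\|O\hat b\|_\infty\le3\|\hat b\|\sqrt{(\log k)/k}\le3L\sqrt{(\log k)/m}.$$

Since ϑ̂ → θ, the constant C = 3L works.

**Part (ii).** Suppose m ≤ (1−ε)2κk log(n−k).

If m/k is bounded, then ‖p̂‖^{−2} is stochastically dominated by χ²_m/k, so it is bounded in probability. If m/k → ∞, Lemma 3 gives ‖p̂‖^{−2} ≤ (2−ε)log(n−k) w.h.p. In both cases (5) tends to 0, and sign recovery fails.

Finally, sign recovery implies

$$0<\langle s,\hat x_I\rangle=\|x_0\|_1-\sqrt k\,\hat\vartheta\le\|x_0\|_1-\sqrt k\,\vartheta_0.$$

Since ϑ₀ → θ, this fails w.h.p. when ‖x₀‖₁ ≤ (1−ε)θ√k. ∎

## 5. Proof of Theorem 3

We sum over all possible optimal bases of the linear program (1), a classical approach to random linear programs and matrix games. For support sizes in the latter, see [16,17]. The main step compares the law of an optimal basis with a model having independent coordinates, at a cost polynomial in n.

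### 5.1 The function F

The density of E_t is proportional to e^{−tx−x²/2} on x > 0. So μ and ν are strictly decreasing, and ν(0) = 1. As t → ∞, μ ∼ 1/t and ν ∼ 2/t². Direct integration gives

$$\nu=1-t\mu,\qquad -Q'/Q=t+\mu,\qquad (Q\nu)'=-2Q\mu . \tag{8}$$

**Lemma 4.** There is c = c(ε) > 0 such that:

1. log ν(t(z)) is a 1-Lipschitz function of log z;
2. F(k+) = ∞, and d log F/d log z ≤ −c on (k,δ];
3. F ≤ 1−c on [δ,(1−ε/2)n];
4. F((1+c)k) > 1.

*Proof.* For z < m, (8) gives

$$0\le\frac{d\log\nu(t(z))}{d\log z}=1-\beta(t),\qquad\beta(t):=\frac{2t(\nu-\mu^2)}{(t+\mu)\nu}.$$

The function β is continuous and positive for t > 0, and tends to 1 at infinity. This proves claim 1. For z ≤ (1+ε/2)δ, the ratio z/m is bounded away from 1. So t(z) and β(t(z)) are bounded below there.

With λ = λ(z), (8) also gives

$$\Delta(\lambda)-z=\lambda\big(k\lambda-(z-k)\mu(\lambda)\big)=\tfrac12\lambda\Delta'(\lambda). \tag{9}$$

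The function Δ is strictly convex, with minimizer λ₀ > 0. By (9), λ₀ = λ(δ). Hence Δ(λ(z)) decreases on (k,δ], and d log F/d log z ≤ −β(t(z)) there. Also λ(z) → ∞ as z ↓ k. This proves claim 2.

For z ≥ δ we have λ ≤ λ₀, and so kλ ≤ kλ₀ = (δ−k)μ(λ₀) ≤ (δ−k)μ(λ). By (9),

$$\Delta(\lambda)/z\le1-(1-\nu(\lambda))(1-\delta/z).$$

For z ≤ (1−ε/2)n, λ is bounded below, because 2Q(λ) ≤ z/n. The display then proves claim 3 when z ≥ (1+ε/2)δ. For smaller z, combine Δ(λ)/z ≤ 1 with ν(t(z)) ≤ 1−c.

Finally take z = (1+c)k with c < ε. Then 2Q(λ) ≤ ck/(εn). So λ ≥ t(z), and λ → ∞ uniformly as c → 0. Therefore

$$F(z)\ge\nu(\lambda)(1+\lambda^2)/(1+c),$$

and the right side tends to 2 as c → 0. This proves claim 4. ∎

Lemma 4 gives existence and uniqueness of j\*, and j\* ≥ (1+c)k. It also shows that

$$k<z\le(1-\varepsilon/2)n\ \text{ and }\ F(z)\to1\quad\Longrightarrow\quad z/j^*\to1. \tag{10}$$

### 5.2 Summing over bases

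W.h.p. x₀ is identifiable and ‖Φ‖ ≤ 3√n. Let (v,p) be the optimal pair of Theorem 1(d), and put S = supp p. By (4), both Φ_{S,J}v_J and Φ_{S,J}\*p_S are sign vectors.

Almost surely, no submatrix of Φ or Φ\* with more rows than columns has a sign vector in its range. So |S| = |J|, as observed in [1, Lemma 2].

Fix j with k ≤ j ≤ m. Let A be a standard Gaussian j×j matrix, and let **1** be the all-ones vector. We now write

$$v=A^{-1}\mathbf 1,\quad p=(A^*)^{-1}\mathbf 1,\quad t=1/\|v\|,\quad\lambda=1/\|p\|,\quad\sigma=j/\langle\mathbf 1,p\rangle .$$

If p > 0 and ‖A‖ ≤ 3√n, then 0 < σ ≤ j/‖p‖ ≤ 3√(nj). Define

$$\mathcal C=\{p>0,\ \ v_i<0\text{ for }i>k,\ \ \sigma\le3\sqrt{nj}\}.$$

Let π_j be the probability that x₀ is identifiable, ‖Φ‖ ≤ 3√n and |J| = j. Sum over S, J and their signs, and flip rows and columns to make all the signs positive. Given A = Φ_{S,J}, the constraints from the other rows and columns are independent. Hence

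$$\pi_j\le2^j\binom mj\,2^{j-k}\binom{n-k}{j-k}\,\mathbb E\Big[\mathbf 1_{\mathcal C}\,(1-2Q(t))^{m-j}(1-2Q(\lambda))^{n-j}\Big]. \tag{11}$$

Put e = **1**/√j, a = p/‖p‖, b = v/‖v‖, ξ = ⟨a,e⟩ and ζ = ⟨b,e⟩. Note that ⟨**1**,p⟩ = ⟨**1**,v⟩. So on {σ > 0} we have ξ,ζ > 0 and

$$t=\sigma\zeta/\sqrt j,\qquad\lambda=\sigma\xi/\sqrt j,\qquad\gamma:=t\xi=\lambda\zeta .$$

On 𝒞, each of t, λ and γ is at most 3√n.

**Lemma 5.** Let j ≥ 2. Take as reference measure dσ times the uniform probability measures on the two spheres. On {σ > 0}, the density of (σ,a,b) is at most

$$3(j+\sigma^2)\exp\big(-j(t^2+\lambda^2-\gamma^2)/2\big).$$

*Proof.* Use an orthonormal basis that starts with e, and parametrize

$$A=\begin{pmatrix}\sigma+y^*Hx&-y^*H\\-Hx&H\end{pmatrix},\qquad x,y\in\mathbb R^{j-1}.$$

Then v = √j(1,x)/σ and p = √j(1,y)/σ. So ζ^{−2} = 1+‖x‖² and ξ^{−2} = 1+‖y‖². The Jacobian is (det H)². Thus the density of (σ,x,y) is

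$$(2\pi)^{1/2-j}\,\mathbb E_H\Big[(\det H)^2\,e^{-(\|Hx\|^2+\|H^*y\|^2+(\sigma+y^*Hx)^2)/2}\Big],$$

where H is standard Gaussian.

Rotate x and y onto the first axis. The exponential weight has total mass

$$(\xi\zeta)^{j-1}e^{-\sigma^2(\xi^2+\zeta^2-\xi^2\zeta^2)/2}.$$

Under the tilted law the entries of H remain independent:

- H₁₁ has variance ξ²ζ² and squared mean σ²ξ²ζ²(1−ξ²)(1−ζ²).
- The other entries of the first column are centered with variance ζ².
- The other entries of the first row are centered with variance ξ².
- All remaining entries are standard normal.

Only one entry has nonzero mean, so the cross terms in the expansion of (det H)² have zero expectation. The tilted mean of (det H)² is therefore

$$(j-2)!\,\xi^2\zeta^2\big[j-1+\sigma^2(1-\xi^2)(1-\zeta^2)\big].$$

The area elements on the two hemispheres are ζ^j dx and ξ^j dy. Each sphere has area 2π^{j/2}/Γ(j/2). By the duplication formula, the required density equals

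$$\frac{\sqrt2\,\Gamma(\frac{j-1}2)}{\Gamma(\frac j2)}\,\xi\zeta\,\big[j-1+\sigma^2(1-\xi^2)(1-\zeta^2)\big]\,e^{-j(t^2+\lambda^2-\gamma^2)/2}.$$

The first factor is at most √(2π) < 3. ∎

### 5.3 Comparison with independent coordinates

Put M(x) = 𝔼exp(x√j χ_j). We claim that

$$e^{j\gamma^2/2}\le Cn^4M(\gamma)M(-\gamma)\qquad(0\le\gamma\le3\sqrt n). \tag{12}$$

The density of χ_j/√j is c_j r^{−1}exp(j[log r + (1−r²)/2]), with c_j ≥ c by Stirling's formula. The functions log r + (1−r²)/2 ± γr are maximized at

$$r_\pm=(\sqrt{\gamma^2+4}\pm\gamma)/2.$$

Since r₊r₋ = 1 and r₊ − r₋ = γ, the two maxima sum to γ²/2. On [r_±, r_±(1+n^{−2})], each function is within (1+r_±²)n^{−4} = O(1/j) of its maximum. Integrating over these two intervals proves (12).

For parameters t,λ > 0, let X,Y ∈ ℝ^j be independent, each with independent coordinates:

- X_i has the law of E_t for all i.
- Y_i has law N(λ,1) for i ≤ k, and the law of −E_λ for i > k.

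By polar coordinates, the densities of X/‖X‖ and Y/‖Y‖ with respect to the uniform measure are

$$\mathbf 1_{\{a>0\}}\frac{e^{-jt^2/2}M(-t\xi)}{Q(t)^j},\qquad \mathbf 1_{\{b_i<0\ \forall i>k\}}\frac{e^{-j\lambda^2/2}M(\lambda\zeta)}{Q(\lambda)^{j-k}}. \tag{13}$$

Insert Lemma 5 and (12) into (11), writing M(−γ) = M(−tξ) and M(γ) = M(λζ). Then round t and λ up to points t′ and λ′ of the grid 𝒢 = n^{−2}ℤ ∩ (0,4√n]. Rounding costs at most a constant factor, for three reasons.

- The functions 1−2Q and M are increasing.
- We have e^{−jt²/2} ≤ Ce^{−jt′²/2}, and likewise for λ.
- We have M(−tξ) ≤ e^{j/n²}M(−t′ξ), because (log M)′ ≤ √j 𝔼χ_j ≤ j on (−∞,0].

Since tξ = λζ, we also have |t′ξ − λ′ζ| ≤ n^{−2}.

Bound the resulting integrand by its sum over all grid pairs satisfying this inequality. Then integrate over a, b and 0 < σ ≤ 3n, using (13). Write Bin(l,q;i) for the probability that a binomial(l,q) variable equals i. We obtain, for an absolute constant C,

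$$\pi_j\le n^C\sum_{t,\lambda\in\mathcal G}\operatorname{Bin}(m,2Q(t);j)\,\operatorname{Bin}(n-k,2Q(\lambda);j-k)\;\mathbb P\left(\left|\frac{t\langle X,e\rangle}{\|X\|}-\frac{\lambda\langle Y,e\rangle}{\|Y\|}\right|\le n^{-2}\right). \tag{14}$$

### 5.4 The terms that contribute

There are polynomially many triples (j,t,λ). So for a large constant L, the summands in (14) that are smaller than n^{−L} contribute o(1) to Σ_j π_j.

Take any sequence of triples whose summand is at least n^{−L}. It suffices to prove that j/j\* → 1. Each of the three factors in the summand is at least n^{−L}.

**The binomial factors.** A binomial variable with mean h equals i with probability at most exp(−(i−h)²/(2max(i,h))). Since j ≥ k ≫ log²n, this gives

$$2mQ(t)\sim j,\qquad z:=k+2(n-k)Q(\lambda)\sim j. \tag{15}$$

In particular t = O(√log n).

**The third factor.** Put

$$\rho_1^2=\frac{\mathbb E\|X\|^2}j=\nu(t),\qquad\rho_2^2=\frac{\mathbb E\|Y\|^2}j=\frac{k(1+\lambda^2)+(j-k)\nu(\lambda)}j .$$

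By (8),

$$t\,\mathbb E\langle X,e\rangle/\sqrt j=1-\rho_1^2,\qquad\lambda\,\mathbb E\langle Y,e\rangle/\sqrt j=\rho_2^2-1 .$$

The laws of X and Y are Gaussians conditioned on convex sets. By concentration, there is η = O(√((log n)/j)) = o(1/√log n) such that, with probability greater than 1 − n^{−L}:

- ‖X‖/√j and ‖Y‖/√j are within η of ρ₁ and ρ₂;
- ⟨X,e⟩/√j and ⟨Y,e⟩/√j are within η of their means.

Some realization therefore satisfies both these estimates and the event in (14). Fix one.

Since ρ₁ ≥ μ(t) ≥ c/√log n,

$$t\langle X,e\rangle/\|X\|=(\rho_1^{-1}-\rho_1)(1+o(1)).$$

Next, η = o(ρ₂) and λη = o(1+ρ₂²). For λ ≤ 2√log n, this follows from ρ₂² ≥ ν(λ) ≥ c/log n. For larger λ, (15) gives j ∼ k, so ρ₂² ≥ (1−o(1))λ². Hence

$$\lambda\langle Y,e\rangle/\|Y\|=\rho_2-\rho_2^{-1}+o(\rho_2+\rho_2^{-1}).$$

The two displayed quantities differ by at most n^{−2}. So ρ₁^{−1} + ρ₂^{−1} ∼ ρ₁ + ρ₂, which says that ρ₁ρ₂ → 1.

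By (15) and claim 1 of Lemma 4, ρ₁² ∼ ν(t(z)). Also ρ₂² = (1+o(1))Δ(λ(z))/z + o(1), and ρ₁ ≤ 1. Therefore F(z) → 1.

Since z ∼ j ≤ (1−ε)n, (10) gives j/j\* → 1. This proves that |J|/j\* → 1 in probability.

### 5.5 The sparse regime

Suppose ω → ∞. Then Λ := log(n/k) → ∞, and

$$(1+c)k\le j^*\le\delta\le\Delta(\sqrt{2\Lambda})\le2k(\Lambda+1).$$

It follows that λ(j\*)² ∼ 2Λ and Δ(λ(j\*)) ∼ 2kΛ. Also m/j\* → ∞, so ν(t(j\*)) ∼ 1/log(m/j\*).

The equation F(j\*) = 1 thus gives j\* log(m/j\*) ∼ 2kΛ. With q = m/j\*, this reads q/log q ∼ ω/2. Hence log q ∼ log ω, and j\* ∼ 2kΛ/log ω.

If m ≍ n and k = o(n), then log ω ∼ Λ, so j\* ∼ 2k. ∎
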